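# A short proof of the asymptotic safety regions for Hermite Gabor frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faulhuber, Shafkulovska and Zlotnikov proved that, for large $n$, the Hermite function $h_n$ generates a Gabor frame over $a\mathbb Z\times b\mathbb Z$ if $ab\le n^{-2/3-\eta}$, and also if $ab\le\frac12-\rho$ and $\min\{a,b\}\le n^{-1/2-\delta}$. We give a short, self-contained proof. Both regions come from one observation: on a suitable interval at its turning point, $h_n$ dominates the sum of its translates. All the estimates follow from the differential equation of $h_n$. The proof also replaces the factors $n^{-\eta}$ and $n^{-\delta}$ by constants.

## 1. Introduction

For $g\in L^2(\mathbb R)$ and $a,b>0$, the Gabor system $\mathcal G(g,a,b)$ consists of the functions $g_{k,l}(t)=e^{2\pi iblt}g(t-ak)$ with $k,l\in\mathbb Z$. It is a *frame* if $\sum_{k,l}|\langle f,g_{k,l}\rangle|^2$ is bounded above and below by fixed positive multiples of $\|f\|_2^2$ for all $f\in L^2(\mathbb R)$. We consider the $L^2$-normalized Hermite functions
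$$
h_n(t)=c_n(-1)^ne^{\pi t^2}\frac{d^n}{dt^n}e^{-2\pi t^2}.
$$

### Known results

Gröchenig and Lyubarskii [5] proved that $\mathcal G(h_n,a,b)$ is a frame if $ab<1/(n+1)$. Lemvig [8], extending a method of Faulhuber and Petersen [2], proved that it is a frame if $ab<1$ is irrational, or is a reduced fraction whose denominator exceeds its numerator by more than $n$. That result does not cover the products $ab=\frac12,\frac13,\dots,\frac1{n+1}$. The frame property does fail when $ab=\frac12$ and $n$ is odd [9], and further obstructions are given in [6].

The best known uniform regions for large $n$ are the following.

**Theorem 1** (Faulhuber, Shafkulovska, Zlotnikov [3]). *Let $\eta,\delta>0$ and $0<\rho<\frac12$. For all sufficiently large $n$, the system $\mathcal G(h_n,a,b)$ is a frame whenever*
$$
ab\le n^{-2/3-\eta},
$$
*and whenever*
$$
ab\le\tfrac12-\rho\quad\text{and}\quad\min\{a,b\}\le n^{-1/2-\delta}.
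$$

To my knowledge, the proof in [3] is the only previous one. Away from the axes it uses Janssen's frame criterion, three bounds for Laguerre polynomials from the literature, and a count of lattice points in elliptic annuli. The Janssen sum is split into a tail and five layers, one of which is subdivided dyadically. Near the axes it uses a second frame criterion, based on Wirtinger's inequality, with a separate chain of estimates.

### What is new

We prove the following stronger statement without any of those tools.

**Theorem 2.** *There is an absolute constant $c\in(0,\frac14]$ such that, for every $n\ge1$, the system $\mathcal G(h_n,a,b)$ is a frame in each of the following cases:*

- **(A)** $\ ab+\sqrt n\,\min\{a,b\}\le\frac12$;
- **(B)** $\ \max\{a,b\}\le c\,n^{-1/6}$ *and* $\min\{a,b\}\le c\,n^{-1/3}$;
- **(C)** $\ ab\le c^2n^{-2/3}$.

Theorem 1 follows from (C) and (A) as soon as $n^{-\eta}\le c^2$ and $n^{-\delta}\le\rho$. Region (B) also reaches products of order $n^{-1/2}$, at points outside the regions of Theorem 1. The constant $c$ comes from a compactness argument and is not computed.

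The Fourier transform maps $h_n$ to $(-i)^nh_n$ and interchanges translations and modulations. The frame property is therefore symmetric in $a$ and $b$, and **we assume $b\le a$ from now on.**

Case (C) follows from the other two. Indeed, (C) gives $b\le cn^{-1/3}$ and $ab\le\frac14$. If (A) fails, then $b>1/(4\sqrt n)$. Hence $a<4c^2n^{-1/6}\le cn^{-1/6}$, and (B) holds.

### The idea

A window generates a frame if, on a single interval of length $a$, it dominates the sum of its translates by the nonzero multiples of $1/b$. We place this interval at the right turning point of $h_n$. In case (A), all translates of the interval lie where $h_n$ has already decayed.

In case (B), we use that $h_n$ has a peak of width about $n^{-1/6}$ at the turning point, higher than its values in the bulk by a factor of about $n^{1/6}$. This peak outweighs the roughly $b\sqrt n$ translates that fall in the bulk. One translate may hit the mirror peak at the left turning point. We handle it by noting that no nonzero solution of Airy's equation has a reflection symmetry.

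The techniques are classical. The periodization in Lemma 3 underlies the Ron–Shen criterion [10], and submatrices with a dominant diagonal have been used for Gabor frames in [1, 9]. Lemma 4 uses a monotone quadratic form in the manner of Sonin; see [11, §7.31] and [7]. The Airy limit of Hermite functions goes back to Plancherel and Rotach [11, §8.22]. The versions we need are all proved below.

## 2. A frame criterion

**Lemma 3.** *Let $g$ be a real Schwartz function and let $0<\alpha\le L$. Suppose that $g$ has no zeros on some closed interval $I$ of length $\alpha$, and that*
$$
\theta:=\sum_{j\ne0}\ \max_{s\in I}\frac{|g(s+jL)|}{|g(s)|}<1 .
$$
*Then $\mathcal G(g,\alpha,1/L)$ is a frame.*

*Proof.* Let $J\supset I$ be a closed interval of length $L$. For $f\in L^2(\mathbb R)$ put
$$
f_j(k,s)=f(s+k\alpha+jL),\qquad F(k,s)=\sum_{j\in\mathbb Z}f_j(k,s)\,g(s+jL).
$$
The intervals $I+k\alpha$ tile the line. So each $f_j$ has norm exactly $\|f\|_2$ in $L^2(\mathbb Z\times I)$, and norm at most $\lceil L/\alpha\rceil^{1/2}\|f\|_2$ in $L^2(\mathbb Z\times J)$.

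The function $F(k,\cdot)$ is the $L$-periodization of $f(\cdot+k\alpha)g$. Parseval's identity for its Fourier series gives
$$
\sum_{k,l}|\langle f,g_{k,l}\rangle|^2=L\,\|F\|^2_{L^2(\mathbb Z\times J)} .
$$
The upper frame bound follows from the triangle inequality, since $\sum_j\max_{s\in J}|g(s+jL)|<\infty$.

For the lower bound, restrict to $\mathbb Z\times I$, where
$$
\frac Fg=f_0+\sum_{j\ne0}f_j\,\frac{g(\cdot+jL)}{g}.
$$
The first term has norm $\|f\|_2$, and the sum has norm at most $\theta\|f\|_2$. Hence
$$
\|F\|_{L^2(\mathbb Z\times J)}\ge(1-\theta)\,\min_I|g|\;\|f\|_2 .\qquad\square
$$

## 3. The Hermite function seen from its turning point

The function $h_n$ is a real polynomial times a Gaussian, and it is even or odd. It satisfies the harmonic oscillator equation [4, §1.7]
$$
h_n''=4\pi^2(t^2-r^2)\,h_n,\qquad r=\sqrt{\nu/\pi},\qquad \nu=n+\tfrac12 .
$$
For $n\ge1$ set
$$
w=\frac{\nu^{-1/6}}{2\sqrt\pi},\qquad D=\frac{2r}{w}=4\nu^{2/3}>4,\qquad y(s)=\kappa\,h_n(r+ws).
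$$
Here $\kappa>0$ is chosen so that $y(0)^2+y'(0)^2=1$. This is possible because a nonzero solution of the equation has no double zero. Since $8\pi^2rw^3=1$, we have
$$
y''=qy,\qquad q(s)=s+\frac{s^2}{D},\qquad |y(-D-s)|=|y(s)|. \tag{1}
$$
The turning points are now $0$ and $-D$. By the change of variable $t=r+ws$, the system $\mathcal G(h_n,a,b)$ is a frame if and only if $\mathcal G(y,\alpha,1/L)$ is a frame, where
$$
\alpha=\frac aw,\qquad L=\frac1{bw}.
$$

**Lemma 4.**

(i) *The function $y$ has no zeros on $[0,\infty)$, and*
$$
|y(s+u)|\le e^{-\frac23u^{3/2}}|y(s)|\qquad(s,u\ge0).
$$

(ii) *There is an absolute constant $C$ such that, for all $s\ne0,-D$,*
$$
|y(s)|\le\Phi\big(\min\{|s|,|s+D|\}\big),\qquad\text{where }\ \Phi(x)=C\,x^{-1/4}e^{-x/D}.
$$

*Proof.* (i) By (1), $(y'^2-qy^2)'=-q'y^2$. So for $s\ge0$,
$$
y'(s)^2-q(s)y(s)^2=\int_s^\infty q'y^2>0,
$$
and therefore $|y'(s)|>\sqrt s\,|y(s)|$. In particular, $y$ is strictly monotone on $[0,\infty)$. As it tends to $0$, it has no zeros there and $y'/y<0$. Thus $y'(s)/y(s)<-\sqrt s$, and integration gives (i).

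(ii) By the symmetry in (1), we may assume $s\ge-D/2$, so that the minimum equals $|s|$. For $s>0$, part (i) gives $|y(s)|\le e^{-\frac23s^{3/2}}\le Cs^{-1/4}e^{-s}$, which suffices. For $-D/2\le s<0$ we have $e^{-|s|/D}\ge e^{-1/2}$, so it is enough to bound $|s|^{1/2}y(s)^2$ by an absolute constant.

On $[-1,0]$ we have $|(y^2+y'^2)'|=2(1+q)|yy'|\le y^2+y'^2$. Hence
$$
y^2+y'^2\le e\quad\text{on }[-1,0], \tag{2}
$$
which settles this interval.

On $[-D/2,-1]$ we have $-q\ge|s|/2$ and $0\le q'\le1$. Put $p=(-q)^{-1/2}$. Then
$$
p\le\sqrt{2/|s|},\qquad p'=\tfrac12q'p^3,\qquad p''=\tfrac1Dp^3+\tfrac34q'^2p^5. \tag{3}
$$
It follows that $p'^2\le pp''$. Also $p'''\ge0$, because $p$ and $q'$ are nonnegative and increasing. Consider
$$
W=\frac{y^2}{p}+\Big(p\,y'^2-p'yy'+\tfrac12p''y^2\Big).
$$
The quadratic form in parentheses is nonnegative, since $p'^2\le2pp''$. From $y''=-y/p^2$ we get $(y^2/p+py'^2)'=p'\,(yy')'$, and so
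$$
W'=p'\,(yy')'-(p'yy')'+\tfrac12(p''y^2)'=\tfrac12p'''y^2\ge0 .
$$
Therefore
$$
y(s)^2\le p(s)W(s)\le\sqrt{2/|s|}\;W(-1).
$$
By (2) and (3), $W(-1)$ is bounded by an absolute constant. $\square$

## 4. Proof of Theorem 2

### Case (A)

We show that $\mathcal G(y,\alpha,1/L)$ is a frame whenever
$$
L\ge D+2\alpha+2. \tag{4}
$$
In the original variables, (4) reads $b(a+r+w)\le\frac12$. This follows from (A), because $r<0.7\sqrt n$ and $w<0.3$.

Take $I=[0,\alpha]$, and let $s\in I$ and $j\ge1$. By (1), $|y(s-jL)|=|y(jL-D-s)|$. By (4), both $s+jL$ and $jL-D-s$ are at least $s+2j$. Lemma 4(i) therefore gives
$$
\frac{|y(s\pm jL)|}{|y(s)|}\le e^{-\frac23(2j)^{3/2}}\le4^{-j}.
$$
So Lemma 3 applies with $\theta\le\frac23$. $\square$

### Case (B)

Suppose that no constant $c$ works. Then there is a sequence of triples $(n,a,b)$, none of which gives a frame, along which
$$
\alpha=2\sqrt\pi\,\nu^{1/6}a\to0,\qquad \frac{D^{3/4}}{L}=\sqrt{2/\pi}\;\nu^{1/3}b\to0 .
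$$
All limits below are taken along this sequence, whose index we suppress.

Clearly $L\to\infty$. Since (4) must fail, we also have $D\to\infty$, and eventually $L<2D$. Choose an integer $m$ nearest to $D/L$ and put $d=mL-D$. Then $|d|\le L/2$, and eventually $m\ge1$.

Pass to a subsequence along which the unit vectors $(y(0),y'(0))$ converge and $d\to d_*\in[-\infty,\infty]$. The coefficient $q(s)$ tends to $s$ locally uniformly. Solutions of a linear differential equation depend continuously on its coefficients and initial data. Hence $y\to Y$ locally uniformly, where
$$
Y''(s)=sY(s),\qquad Y\not\equiv0 .
$$

We shall apply Lemma 3 on $I=[\sigma,\sigma+\alpha]$, where $\sigma$ is a fixed point with $Y(\sigma)\neq0$, to be chosen in Step 2. For any such $\sigma$ we have $\min_I|y|\to|Y(\sigma)|>0$, and eventually $I\subset[-L/4,L/4]$.

*Step 1: the terms with $j\ne0,-m$ are negligible.* For such $j$ and $s\in I$,
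$$
|s+jL|\ge\frac{|j|L}4,\qquad |s+jL+D|=|s-d+(j+m)L|\ge\frac{|j+m|L}4 .
$$
Since $\Phi$ is decreasing, Lemma 4(ii) gives $|y(s+jL)|\le\Phi(|j|L/4)+\Phi(|j+m|L/4)$. Hence
$$
\sum_{j\ne0,-m}\max_{s\in I}|y(s+jL)|\le4\sum_{k\ge1}\Phi\Big(\frac{kL}4\Big)\le\frac{16}{L}\int_0^\infty\Phi(x)\,dx=16\,C\,\Gamma(\tfrac34)\,\frac{D^{3/4}}{L}\to0 .
$$

*Step 2: the term with $j=-m$.* Suppose first that $d_*=\pm\infty$, and take any $\sigma$ with $Y(\sigma)\ne0$. The distances from $s-mL$ to the two turning points are $|s-mL|$ and $|s-d|$. Both tend to infinity uniformly for $s\in I$. So $\max_{s\in I}|y(s-mL)|\to0$ by Lemma 4(ii), and with Step 1 we obtain $\theta\to0$.

Now let $d_*$ be finite. We claim that some $\sigma$ satisfies
$$
|Y(d_*-\sigma)|<|Y(\sigma)| .
$$
Otherwise $|Y(d_*-s)|\ge|Y(s)|$ for all $s$, and replacing $s$ by $d_*-s$ shows that equality holds. On an open interval where $Y\ne0$, we then have $Y(d_*-s)=\pm Y(s)$ with a fixed sign. Differentiating twice gives $(d_*-s)Y(d_*-s)=\pm sY(s)$. Thus $d_*-s=s$ on the whole interval, which is absurd.

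Fix such a $\sigma$. By (1), $|y(s-mL)|=|y(d-s)|$, which tends to $|Y(d_*-\sigma)|$ uniformly for $s\in I$. With Step 1 we obtain
$$
\theta\to\frac{|Y(d_*-\sigma)|}{|Y(\sigma)|}<1 .
$$

In both cases $\theta<1$ eventually, so Lemma 3 gives a frame. This contradicts the choice of the sequence and proves (B). Theorem 2, and with it Theorem 1, is proved. $\square$
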